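\documentclass[leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Holder}{H\"{o}lder }

\numberwithin{equation}{section}

\title{A Direct Proof of $C^{1,\alpha}$ Interior Regularity for Nonlocal Elliptic Equations With Rough Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kriventsov's interior $C^{1,\alpha}$ estimate for fully nonlinear integro-differential equations with rough kernels, including its variable-coefficient form. One weighted supremum of second differences is bounded by absorption. The argument applies directly to viscosity solutions and needs no compactness, Liouville theorem, boundary regularity, or iteration in the exponent.
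\end{abstract}

\section{Introduction}

The model for the equations studied here is the nonlocal Isaacs operator
\begin{equation}\label{Isaacs}
I(u,x)=\inf_{i}\sup_{j}\,(2-\sigma)\int_{\RR^n}\frac{\delta_2u(x,y)\,a_{ij}(x,y)}{|y|^{n+\sigma}}\,dy,\qquad 0<\lambda\le a_{ij}\le\Lambda,
\end{equation}
where $0<\sigma<2$ and $\delta_2u(x,y)=u(x+y)+u(x-y)-2u(x)$. The kernels are \emph{rough}: no regularity in $y$ is assumed. The linear operators with such kernels form the class $\cL_0$, whose extremal operators are
\[
M^+u(x)=N^+(\delta_2u(x,\cdot)),\qquad M^-u=-M^+(-u),\qquad N^+(A)=(2-\sigma)\int_{\RR^n}\frac{\Lambda A^+(y)-\lambda A^-(y)}{|y|^{n+\sigma}}\,dy .
\]
We work with all operators that are uniformly elliptic with respect to $\cL_0$, meaning that
\begin{equation}\label{elliptic}
M^-v(x)\le I(u+v,x)-I(u,x)\le M^+v(x),
\end{equation}
and with viscosity solutions of
\begin{equation}\label{BVP}
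I(u,x)=f(x)\quad\text{in }B_1,\qquad u=g\quad\text{in }\RR^n\setminus B_1 .
\end{equation}
A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$ and a lower bound $\sigma_0$ for $\sigma$.

Caffarelli and Silvestre proved that solutions are \Holder continuous \cite{CS1}, and that they are $C^{1,\alpha}$ when the kernels have some smoothness in $y$ \cite{CS1,CS2}. Smoothness was needed because difference quotients of $u$ are not controlled outside $B_1$. Kriventsov \cite{K} removed this assumption. His main result, \cite[Theorem 1.2]{K}, is the following.

\begin{thm}\label{main}
Suppose $\sigma>\sigma_0>1$ and $I$ is a translation-invariant operator satisfying \eqref{elliptic}. There are universal $\alpha>0$ and $C$ such that every viscosity solution of \eqref{BVP} with bounded $f$ and $g$ obeys
\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\left(\|f\|_{L^\infty(B_1)}+\|u\|_{L^\infty(\RR^n)}\right).
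\]
\end{thm}

The general form of the result, \cite[Theorem 4.1]{K}, allows integrable tails and operators with small oscillation in $x$. It is Theorem \ref{var} below.

The proof in \cite{K} starts from \Holder estimates up to the boundary and raises the exponent in finitely many steps. It then raises the exponent a second time, now through an iteration over scales in which $u$ is compared, by compactness, with solutions of Dirichlet problems. Serra \cite{Se} found a shorter proof for translation-invariant operators, which also covers parabolic equations. He raises the exponent step by step for entire solutions to get a Liouville theorem, and concludes by blow-up, using compactness of operators and stability of viscosity solutions. This is the simplest earlier proof we know, and the book \cite[Theorem 3.5.1]{FR} follows the same strategy.

Our purpose is to show that none of these steps is needed. Here is the idea. Suppose we knew that $Q=[\nabla u]_{C^{0,\alpha}(\RR^n)}$ was finite. The increment $\Delta_hu=u(\cdot+h)-u$ would then oscillate by at most $CQ|h|\rho^\alpha$ on balls of radius $\rho$. Apply the \Holder estimate of \cite{CS1}, with exponent $\alpha_0$, to $\Delta_hu$ on a ball of radius $|h|/\kappa$. The result is
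\[
|\delta_2u(x,h)|\le C\kappa^{\alpha_0-\alpha}\,Q\,|h|^{1+\alpha}+C_\kappa|h|^{\sigma}\|f\|_{L^\infty}.
\]
Second differences control $Q$, so the first term can be absorbed if $\alpha<\alpha_0$ and $\kappa$ is small. The two flaws in this reasoning are that $Q$ may be infinite and that the equation holds only in $B_1$. Both disappear when $Q$ is replaced by
\[
\sup_{x,y\in\RR^n}\frac{|\delta_2u(x,y)|}{(\eps+\kappa|x-x_0|+|y|)^{1+\alpha}} ,
\]
which is finite for every bounded function and can be large only because of small scales near $x_0$. When $I$ depends on $x$, the increment $\Delta_hu$ no longer satisfies an equation. However, it lies between a subsolution and a supersolution that are close to each other, and this is enough for the same argument.

Several ingredients have precedents. Applying the \Holder estimate to increments is classical \cite[Section 5.3]{CC}; see also \cite{T} for finite differences in second-order equations. The identity \eqref{doubling} is the one behind Marchaud's inequality and \cite[Lemma 5.6]{CC}, and Lemma \ref{affine} is a form of the usual description of \Holder spaces by second differences \cite[Chapter V]{St}. Rescaling at a nearly extremal point of a supremum is the first step of the blow-up arguments in \cite{Si,Se}. The closest direct argument we know is that of Chang-Lara and Kriventsov \cite{CK}, who treat difference quotients in time of classical solutions by an iteration over scales and over exponents. Sup-convolutions are used as in Jensen \cite{J}, and quantitatively as in \cite{Tu}. Our contribution is the weighted supremum, which closes the estimate in one step, together with the treatment of variable coefficients by a pair of subsolutions.

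Section 2 fixes notation and states the three results of Caffarelli and Silvestre that we use. Theorem \ref{main} is proved in Section 3, and the variable-coefficient theorem in Section 4. Section 5 is not needed for either. It recovers \cite[Theorem 1.1]{K}, an intermediate result there which also has content for $\sigma\le1$.

\section{Preliminaries}

\subsection{Nonlocal Operators}

Put $\omega(x)=(1+|x|)^{-n-\sigma_0}$. As in \cite{CS2,K}, the value $I(\phi,x)$ is defined when $\phi\in L^1(\omega)$ is $C^{1,1}$ at the point $x$, and it is continuous in $x$ on open sets where $\phi$ is $C^2$. Every operator $I$ below satisfies \eqref{elliptic}. A test function for $u$ at $x$ is $C^2$ in a neighborhood of $x$, touches $u$ at $x$ from above or below in that neighborhood, and equals $u$ elsewhere. Inequalities such as $|I(u,x)|\le C_0$ are meant in the viscosity sense, and solutions are continuous where the equation holds. The letters $C,c$ denote positive universal constants.

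Suppose $q\in L^1(\omega)$ vanishes in $B_r$. Adding $q$ turns test functions for $u$ in $B_{3r/4}$ into test functions for $u+q$, and conversely. By \eqref{elliptic}, passing from $u$ to $u+q$ therefore changes the right-hand side of a viscosity inequality in $B_{3r/4}$ by at most
\begin{equation}\label{tail}
C\int_{|y|\ge r}\frac{|q(y)|}{|y|^{n+\sigma}}\,dy .
\end{equation}
For $r=1$ this is at most $C\|q\|_{L^1(\omega)}$. If $\sigma_0>1$, adding an affine function changes nothing.

\subsection{Known Estimates}

The following results hold for $\sigma>\sigma_0>0$. Their numbers refer to the published versions of \cite{CS1,CS2}.

\begin{thm}[{\cite[Theorem 12.1]{CS1}, \cite[Theorem 26]{CS2}}]\label{holder}
There is a universal $\alpha_0\in(0,1)$ with the following property. If $w\in C(\bar B_1)\cap L^1(\omega)$ satisfies $M^+w\ge-C_0$ and $M^-w\le C_0$ in $B_1$, then
\[
\|w\|_{C^{0,\alpha_0}(B_{1/2})}\le C\left(\|w\|_{L^\infty(B_1)}+\|w\|_{L^1(\omega)}+C_0\right).
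\]
\end{thm}

\begin{thm}[{\cite[Theorem 5.9]{CS1}}]\label{diff}
Let $I$ be translation-invariant, and let $u,v$ be bounded in $\RR^n$ and continuous in the closure of an open set $\Omega$. If $I(u,x)\ge a$ and $I(v,x)\le b$ in $\Omega$ for constants $a,b$, then $M^+(u-v)\ge a-b$ in $\Omega$.
\end{thm}

The last result is the weak Harnack inequality on which Theorem \ref{holder} rests. It is used only for variable coefficients.

\begin{thm}[{\cite[Theorem 10.4]{CS1}}]\label{weakH}
There is a universal $\eps_0>0$ with the following property. If $p\ge0$ is bounded in $\RR^n$, continuous in $\bar B_{2r}(x)$, and satisfies $M^-p\le C_0$ in $B_{2r}(x)$, then
\[
|\{p>t\}\cap B_r(x)|\le Cr^n\left(p(x)+C_0r^\sigma\right)^{\eps_0}t^{-\eps_0}\qquad\text{for all }t>0.
\]
\end{thm}

\subsection{Scaling and Oscillation}\label{scaling}

Given a center $z$, a radius $r>0$ and an amplitude $\mu>0$, the rescaled operator
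\begin{equation}\label{rescale}
\tilde I(\phi,x)=\frac{r^\sigma}{\mu}\,I\Big(\mu\phi\Big(\frac{\cdot-z}{r}\Big),z+rx\Big)
\end{equation}
again satisfies \eqref{elliptic}, and it is translation-invariant if $I$ is. If $|I(u,\cdot)|\le C_0$, then $v(x)=u(z+rx)/\mu$ satisfies $|\tilde I(v,\cdot)|\le r^\sigma C_0/\mu$ in the corresponding domain.

The rest of this subsection is needed only in Section 4, and assumes $\sigma_0>1$. Following \cite[Section 5]{K}, we view $I$ as a function of second differences. For even $A\in L^1(\omega)$ with $A(y)=O(|y|^2)$ near $0$, set $J(A,x)=I(\frac12A(\cdot-x),x)-I(0,x)$. Then \eqref{elliptic} gives
\begin{equation}\label{Jell}
I(\phi,x)=I(0,x)+J(\delta_2\phi(x,\cdot),x),\qquad J(A,x)-J(B,x)\le N^+(A-B).
\end{equation}
Write $\Phi(y)=\min\{|y|^2,|y|^{(1+\sigma_0)/2}\}$.

\begin{defn}\label{osc}
The operator $I$ has \emph{oscillation at most $\eta$ at $x_0\in B_{1/2}$} if
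\[
|J(A,x)-J(A,x_0)|\le\eta\mu r^{-\sigma}
\]
whenever $0<r\le1/2$, $|x-x_0|<r$, $\mu>0$, and $|A(ry)|\le\mu\Phi(y)$ for all $y$.
\end{defn}

For example, \eqref{Isaacs} has oscillation at most $C\eta$ at $x_0$ if $|a_{ij}(x,y)-a_{ij}(x_0,y)|\le\eta$.

Let us check that this covers the hypothesis of \cite[Theorem 4.1]{K}. There one normalizes $I(0,x)=0$, lets $I_{x_0}$ be the operator frozen at $x_0$, and assumes that the rescalings of $I-I_{x_0}$ have norm less than $\eta$. The norm of an operator $T$ is the supremum of $|T(\phi,x)|/(1+M)$ over all $x\in B_1$ and all $\phi$ that are twice differentiable at $x$ and satisfy
\[
\|\phi\|_{L^1(\omega)}\le M,\qquad |\phi(x+y)-\phi(x)-y\cdot\nabla\phi(x)|\le M|y|^2\quad\text{for }|y|<1.
\]
Let $A,x,r,\mu$ be as in Definition \ref{osc}. We may assume $A=0$ in a small ball $B_\rho$, since by \eqref{Jell} this changes $J$ by $O(\rho^{2-\sigma})$. Use \eqref{rescale} with $z=x_0$, and test at the point $(x-x_0)/r$ with $\phi(\xi)=A(r\xi+x_0-x)/(2\mu)$, for which $M\le C$. This shows that $I$ has oscillation at most $C\eta$ at $x_0$.

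Here ``rescalings'' means those used in the proof in \cite{K}, which translates the equation and uses arbitrary amplitudes $\mu$. The definition printed in \cite{K} displays only $z=0$ and $\mu=1$. The amplitude is immaterial for positively homogeneous operators such as \eqref{Isaacs}. For general operators it cannot be omitted: the estimate would then be false (Remark \ref{example}).

\section{The Constant-Coefficient Estimate}

This section proves Theorem \ref{main}. Here and in Section 4 we assume $\sigma>\sigma_0>1$ and fix
\[
\alpha=\tfrac12\min\{\alpha_0,\sigma_0-1\},\qquad\beta=1+\alpha .
\]
Thus $\beta<1+\alpha_0$ and $(1+|x|)^\beta\in L^1(\omega)$. The first two lemmas are calculus. The third uses the equation, once.

\begin{lem}\label{affine}
Let $v:\RR^n\to\RR$ be locally bounded and measurable.
\begin{itemize}
\item[(a)] If $s\ge0$ and $|\delta_2v(x,y)|\le(s+|x|+|y|)^\beta$ for all $x,y$, then there is an affine function $\ell$ with $|v(x)-\ell(x)|\le C(s+|x|)^\beta$ for all $x$.
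\item[(b)] If $|v|\le1$ and $|\delta_2v(x,y)|\le(|x-x_0|+|y|)^\beta$ for all $x,y\in\RR^n$ and $x_0\in B_{1/2}$, then $\|v\|_{C^{1,\beta-1}(B_{1/2})}\le C$.
\end{itemize}
This holds for any $\beta\in(1,2)$, with $C=C(n,\beta)$.
\end{lem}

\begin{proof}
Let $\psi_r$ be a standard even mollifier supported in $B_r$, and let $v_r=v*\psi_r$. Since $D^2\psi_r$ is even and has integral zero,
\[
v_r(x)-v(x)=\frac12\int\delta_2v(x,y)\psi_r(y)\,dy,\qquad D^2v_r(x)=\frac12\int\delta_2v(x,y)D^2\psi_r(y)\,dy .
\]
For $r\ge s$, $r>0$, we get $|v_r-v|\le Cr^\beta$ and $|D^2v_r|\le Cr^{\beta-2}$ in $\bar B_r$. So the first-order Taylor polynomial $\ell_r$ of $v_r$ at $0$ satisfies $|v-\ell_r|\le Cr^\beta$ in $\bar B_r$. Comparing $\ell_r$ with $\ell_{2r}$ on that ball gives
\[
|\ell_{2r}(x)-\ell_r(x)|\le Cr^{\beta-1}(r+|x|)\qquad\text{for all }x .
\]
Take $\ell=\ell_s$ if $s>0$, and $\ell=\lim_k\ell_{2^{-k}}$ if $s=0$. Summing the last inequality over dyadic radii up to one comparable to $s+|x|$ proves (a).

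For (b), part (a) gives affine functions with $|v(x)-\ell_{x_0}(x)|\le C|x-x_0|^\beta$. Hence $\nabla v(x_0)=\nabla\ell_{x_0}$, and this is bounded because $|\ell_{x_0}|\le C$ in $B_1(x_0)$. If $d=|x_1-x_0|$, then $|\ell_{x_0}-\ell_{x_1}|\le Cd^\beta$ in $B_d(x_0)$, so the two slopes differ by at most $Cd^{\beta-1}$.
\end{proof}

Let $\kappa=2^{-m}\le1/4$. Until $\kappa$ is chosen, constants do not depend on it. We consider locally bounded measurable functions $v$ with
\begin{equation}\label{H}
|\delta_2v(x,y)|\le(\kappa+\kappa|x|+|y|)^\beta\qquad\text{for all }x,y\in\RR^n .
\end{equation}

\begin{lem}\label{incr}
If $v$ satisfies \eqref{H}, then after subtracting an affine function from $v$ we have
\begin{equation}\label{growth}
|v(x)|\le C(1+|x|)^\beta,\qquad|\Delta_hv(x)|\le C\kappa(1+|x|)^\beta\qquad\text{for }x\in\RR^n,\ |h|\le\kappa .
\end{equation}
\end{lem}

\begin{proof}
The first bound is Lemma \ref{affine}(a) with $s=1$. For the second, apply the identity
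\begin{equation}\label{doubling}
\Delta_hv(x)=\tfrac12\Delta_{2h}v(x)-\tfrac12\delta_2v(x+h,h)
\end{equation}
$m$ times. Since $|2^mh|\le1$ and $\beta>1$,
\begin{align*}
|\Delta_hv(x)|&\le2^{-m}|\Delta_{2^mh}v(x)|+\sum_{j=0}^{m-1}2^{-j-1}|\delta_2v(x+2^jh,2^jh)|\\
&\le C(1+|x|)^\beta\Big(\kappa+\sum_{j=0}^{m-1}2^{-j}(2^j\kappa)^\beta\Big)\le C\kappa(1+|x|)^\beta.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{gain}
There are universal $\kappa,\eta>0$ with the following property. Let $I$ be translation-invariant, and let $v$ be bounded, satisfy \eqref{H}, and solve $|I(v,x)|\le\eta$ in $B_4$. Then
\begin{equation}\label{half}
|\delta_2v(0,h)|\le\tfrac12\kappa^\beta\qquad\text{for }|h|\le\kappa .
\end{equation}
\end{lem}

\begin{proof}
Take $\eta=\kappa$. By Lemma \ref{incr} there is a constant $a$ such that $w=\Delta_hv-a$ satisfies $|w(x)|\le C\kappa(1+|x|)^\beta$. By Theorem \ref{diff}, $M^+w\ge-2\kappa$ and $M^-w\le2\kappa$ in $B_1$. Theorem \ref{holder} now gives
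\[
|\delta_2v(0,h)|=|w(0)-w(-h)|\le C\kappa^{1+\alpha_0}.
\]
As $\beta<1+\alpha_0$, this is at most $\frac12\kappa^\beta$ for a small universal $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $u$ by $u\chi_{B_1}$. By \eqref{tail},
\begin{equation}\label{U}
|u|\le U\ \text{ in }\RR^n,\qquad|I(u,x)|\le U\ \text{ in }B_{3/4},
\end{equation}
where $U$ is a universal multiple of $\|f\|_{L^\infty(B_1)}+\|u\|_{L^\infty(\RR^n)}$. Take $\kappa,\eta$ from Lemma \ref{gain}. For $x_0\in B_{1/2}$ and $\eps>0$, put
\[
Q=\sup_{x,y\in\RR^n}\frac{|\delta_2u(x,y)|}{(\eps+\kappa|x-x_0|+|y|)^\beta}<\infty .
\]
We claim that
\begin{equation}\label{Qbound}
Q\le\max\{8(20/\kappa)^\beta,\,1/\eta\}\,U .
\end{equation}
Suppose not. Choose $z,h$ for which the quotient exceeds $Q/2$, and define $r$ by $\kappa r=\eps+\kappa|z-x_0|+|h|$. Then $|z-x_0|<r$, $|h|<\kappa r$, and
\begin{equation}\label{extremal}
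\tfrac12Q(\kappa r)^\beta<|\delta_2u(z,h)|\le4U .
\end{equation}
Since \eqref{Qbound} fails, this forces $r<1/20$. Hence $B_{4r}(z)\subset B_{5r}(x_0)\subset B_{3/4}$. Set
\[
v(x)=\frac{u(z+rx)}{Qr^\beta}.
\]
By the definition of $Q$,
\[
|\delta_2v(x,y)|\le r^{-\beta}\big(\eps+\kappa|z-x_0|+\kappa r|x|+r|y|\big)^\beta\le(\kappa+\kappa|x|+|y|)^\beta ,
\]
which is \eqref{H}. With $\mu=Qr^\beta$ in \eqref{rescale}, we also have $|\tilde I(v,x)|\le r^{\sigma-\beta}U/Q\le\eta$ in $B_4$. Lemma \ref{gain} gives $|\delta_2v(0,h/r)|\le\frac12\kappa^\beta$, contradicting \eqref{extremal}. This proves \eqref{Qbound}.

Letting $\eps\to0$, we obtain $|\delta_2u(x,y)|\le CU(|x-x_0|+|y|)^\beta$ for all $x,y$ and all $x_0\in B_{1/2}$. Lemma \ref{affine}(b) finishes the proof.
\end{proof}

\section{Variable Coefficients}

We now prove the general form of Kriventsov's theorem.

\begin{thm}\label{var}
Let $\sigma>\sigma_0>1$. There are universal $\alpha,\eta_0,C>0$ such that the following holds. Suppose $I$ satisfies \eqref{elliptic} and has oscillation at most $\eta_0$ at each point of $B_{1/2}$. If $u\in L^1(\omega)$ and $-C_0\le I(u,x)\le C_0$ in $B_1$, then
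\[
\|u\|_{C^{1,\alpha}(B_{1/2})}\le C\left(\|u\|_{L^1(\omega)}+\|u\|_{L^\infty(B_1)}+C_0+\|I(0,\cdot)\|_{L^\infty(B_1)}\right).
\]
\end{thm}

Translation invariance entered Section 3 only through Lemma \ref{gain}, so it suffices to replace that lemma. We first extend the \Holder estimate from the pair $(w,-w)$ to any two subsolutions whose sum is small. The proof is the usual decay of oscillation. The lemma does not involve $\beta$, and we take $\alpha_0$ small enough that both it and Theorem \ref{holder} hold.

\begin{lem}\label{pair}
For a sufficiently small universal $\alpha_0>0$ the following holds. Let $w_1,w_2$ be continuous in $B_1$, with $M^+w_i\ge-1$ in $B_1$ and $\|w_i\|_{L^\infty(B_1)}+\|w_i\|_{L^1(\omega)}\le1$. If $\tau\ge0$ and $w_1+w_2\le\tau$ in $B_1$, then
\[
\sup_{\bar B_r}w_1+\sup_{\bar B_r}w_2\le\tau+Cr^{\alpha_0}\qquad\text{for }0<r<1 .
\]
\end{lem}

\begin{proof}
Replace $w_i$ by $w_i\chi_{B_1}$. Then $|w_i|\le1$ everywhere, and $M^+w_i\ge-C$ in $B_{3/4}$ by \eqref{tail}. Let $S_i(r)=\sup_{\bar B_r}w_i$ and $S=S_1+S_2-\tau\le2$. These functions are nondecreasing, and each increment of $S_i$ is at most the corresponding increment of $S$. Let $d\nu=\sigma_0t^{-1-\sigma_0}dt$, a probability measure on $(1,\infty)$. We claim that for $r\le1/2$,
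\begin{equation}\label{ST}
S(r)\le C_1T,\qquad\text{where }T=r^{\sigma_0}+\int_1^\infty\big(S(tr)-S(r/8)\big)\,d\nu(t)
\end{equation}
and $C_1$ is universal. We may assume $S(r)>0$.

The function $p_i=(S_i(r)-w_i)^+$ differs from $S_i(r)-w_i$ by $(w_i-S_i(r))^+$. This difference vanishes in $B_r$ and is at most $S(|y|)-S(r)$ at points $y\notin B_r$. So \eqref{tail} gives $M^-p_i\le Cr^{-\sigma}T$ in $B_{3r/4}$. Since $p_1+p_2\ge S(r)$ in $B_r$, there is an $i$ such that $p_i\ge S(r)/2$ on at least half of $B_{r/8}$. Let $x$ be a maximum point of $w_i$ in $\bar B_{r/8}$. Then $p_i(x)=S_i(r)-S_i(r/8)\le T$ and $B_{r/8}\subset B_{r/4}(x)$. Theorem \ref{weakH} in $B_{r/2}(x)$, at the level $S(r)/4$, gives $c\le(T/S(r))^{\eps_0}$. This is \eqref{ST}.

Put $\rho=r/8$ and $\theta=C_1/(1+C_1)<1$. Since $S(\rho)\le S(r)$, \eqref{ST} rearranges to
\[
S(\rho)\le C\rho^{\sigma_0}+\theta\int_1^\infty S(8t\rho)\,d\nu(t)\qquad\text{for }\rho\le1/16 .
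\]
Choose $\alpha_0<1$ so small that $\theta'=\theta\int(8t)^{\alpha_0}d\nu<1$. For $\eps>0$ the number $K=\sup_{\rho\ge\eps}\rho^{-\alpha_0}S(\rho)^+$ is finite, and $K\le\max\{32,\,C+\theta'K\}$. Hence $K\le C$, independently of $\eps$.
\end{proof}

\begin{lem}\label{gain2}
There are universal $\kappa,\eta>0$ with the following property. Suppose $I(0,\cdot)=0$ and
\begin{equation}\label{close}
|J(A,x)-J(A,x')|\le\eta b\qquad\text{whenever }x,x'\in B_4,\ b>0\text{ and }|A|\le b\,\Phi .
\end{equation}
If $v$ satisfies \eqref{H} and $|I(v,x)|\le\eta$ in $B_4$, then \eqref{half} holds.
\end{lem}

\begin{proof}
Subtract an affine function from $v$ so that \eqref{growth} holds. Since $I(0,\cdot)=0$, we have $M^+v\ge-\eta$ and $M^-v\le\eta$ in $B_4$, where we take $\eta\le1$. Theorem \ref{holder} gives $\|v\|_{C^{0,\alpha_0}(B_2)}\le C$.

\emph{Step 1: regularization.} For $0<\eps\le c\kappa^2$, with $c$ small, define
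\[
v^\eps(x)=\sup_{|z|<\kappa}\Big\{v(x+z)-\frac{|z|^2}{\eps}\Big\},\qquad v_\eps(x)=\inf_{|z|<\kappa}\Big\{v(x+z)+\frac{|z|^2}{\eps}\Big\}.
\]
These functions are semicontinuous, hence measurable, and $v_\eps\le v\le v^\eps$. For $x\in B_{3/2}$, only those $z$ with $|z|^2\le C\eps$ matter. So for such $x$ both extrema are attained with $|z|\le\kappa/2$, and both functions are continuous there. By \eqref{growth} and the \Holder bound,
\begin{equation}\label{gap}
v^\eps-v_\eps\le C\kappa(1+|x|)^\beta\ \text{ in }\RR^n,\qquad v^\eps-v_\eps\le C\eps^{\alpha_0/2}\ \text{ in }B_{3/2}.
\end{equation}

\emph{Step 2: the equation for the regularizations.} We claim that for each $x\in B_{3/2}$ there are a point $X\in B_2$ and an even function $A$ with
\begin{equation}\label{A}
A\le\delta_2v^\eps(x,\cdot),\qquad|A|\le C\Phi/\eps,\qquad J(A,X)\ge-\eta .
\end{equation}
Let $z$ attain the supremum defining $v^\eps(x)$, and put $X=x+z$. Use as competitors $z$ at the points $x\pm y$, then $z\mp y$ at the points $x\pm y$, and finally $z+y$ at the point $x$. This gives, in turn,
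\begin{align*}
\delta_2v^\eps(x,y)&\ge\delta_2v(X,y)&&\text{for all }y,\\
\delta_2v^\eps(x,y)&\ge-2|y|^2/\eps&&\text{for }|y|<\kappa/2,\\
v(X+y)&\le v(X)+(2z\cdot y+|y|^2)/\eps&&\text{for }|y|<\kappa/2 .
\end{align*}
Define $A(y)=\max\{\delta_2v(X,y),-2|y|^2/\eps\}$ for $|y|<\kappa/2$, and $A(y)=\delta_2v(X,y)$ otherwise. The first two inequalities give $A\le\delta_2v^\eps(x,\cdot)$. The third gives $|A(y)|\le2|y|^2/\eps$ for $|y|<\kappa/2$. For the remaining $y$, \eqref{H} gives $|A(y)|\le(7|y|)^\beta\le C\Phi(y)/\eps$.

For $\rho<\kappa/2$, let $\phi_\rho(X+y)=v(X)+(2z\cdot y+2|y|^2)/\eps$ when $|y|<\rho$, and let $\phi_\rho=v$ elsewhere. This is a test function for $v$ from above at $X$, and $\delta_2\phi_\rho(X,y)\le A(y)+6\eps^{-1}|y|^2\chi_{B_\rho}(y)$. By \eqref{Jell},
\[
-\eta\le I(\phi_\rho,X)\le J(A,X)+C\eps^{-1}\rho^{2-\sigma}.
\]
Letting $\rho\to0$ proves \eqref{A}. Symmetrically, for each $x'\in B_{3/2}$ there are $X'\in B_2$ and an even function $B$ with
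\begin{equation}\label{B}
B\ge\delta_2v_\eps(x',\cdot),\qquad|B|\le C\Phi/\eps,\qquad J(B,X')\le\eta .
\end{equation}
From \eqref{Jell} and \eqref{close} we conclude that
\begin{equation}\label{AB}
N^+(A-B)\ge J(A,X)-J(B,X)\ge-2\eta-|J(B,X)-J(B,X')|\ge-C\eta/\eps .
\end{equation}

\emph{Step 3: conclusion.} For $|h|\le\kappa$, let
\[
w_1=v^\eps(\cdot+h)-v_\eps\ge\Delta_hv,\qquad w_2=v^\eps-v_\eps(\cdot+h)\ge-\Delta_hv .
\]
Let $\phi$ be a test function for $w_i$ from above at $\xi\in B_1$. Apply \eqref{A} and \eqref{B} with $(x,x')=(\xi+h,\xi)$ if $i=1$, and with $(x,x')=(\xi,\xi+h)$ if $i=2$. Then $\delta_2\phi(\xi,\cdot)\ge\delta_2w_i(\xi,\cdot)\ge A-B$, so $M^+\phi(\xi)\ge-C\eta/\eps$ by \eqref{AB}. Take $\eta=\kappa\eps$. Together with \eqref{growth} and \eqref{gap}, this shows that
\[
M^+w_i\ge-C\kappa\ \text{ in }B_1,\qquad|w_i|\le C\kappa(1+|x|)^\beta\ \text{ in }\RR^n,\qquad w_1+w_2\le C\eps^{\alpha_0/2}\ \text{ in }B_1 .
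\]
Lemma \ref{pair}, applied to $w_i/(C\kappa)$ with $r=\kappa$, yields
\[
|\delta_2v(0,h)|=|\Delta_hv(0)-\Delta_hv(-h)|\le\sup_{\bar B_\kappa}w_1+\sup_{\bar B_\kappa}w_2\le C\eps^{\alpha_0/2}+C\kappa^{1+\alpha_0}.
\]
Choose first $\kappa$ and then $\eps$ so that each term on the right is at most $\kappa^\beta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
Replace $I$ by $I-I(0,\cdot)$, which does not change $J$, and replace $u$ by $u\chi_{B_1}$. By \eqref{tail}, \eqref{U} holds with $U$ a universal multiple of the right-hand side of the desired estimate. Repeat the proof of Theorem \ref{main} with Lemma \ref{gain2} in place of Lemma \ref{gain}. The only new point is to check \eqref{close} for $\tilde I$, for which
\[
\tilde J(A,x)=\mu^{-1}r^\sigma J\big(\mu A(\cdot/r),z+rx\big).
\]
If $|A|\le b\,\Phi$, then $A'=\mu A(\cdot/r)$ satisfies $|A'(5ry)|\le25\mu b\,\Phi(y)$. Also $z+rx\in B_{5r}(x_0)$ for $x\in B_4$, and $5r<1/4$. Definition \ref{osc} at the radius $5r$ therefore gives
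\[
|\tilde J(A,x)-\tilde J(A,x')|\le2\cdot25\cdot5^{-\sigma}\eta_0b\le10\eta_0b .
\]
It suffices to take $\eta_0=\eta/10$.
\end{proof}

\begin{rem}\label{example}
The following example, which is not used elsewhere, shows that smallness of the rescalings with $\mu=1$ alone does not imply the estimate. Let $n=1$, fix $\sigma\in(\sigma_0,2)$, and let $u(x)=\sqrt{1+x^2}\cos\log(1+x^2)$. This function is even and Lipschitz, and $|u''(x)|\le C/(1+|x|)$. In particular $\delta_2u(x,y)=2u(y)+O(1+|x|)$. It follows that both integrals $P_\pm(x)=\int(\delta_2u(x,y))^\pm|y|^{-1-\sigma}dy$ are comparable to $(1+|x|)^{1-\sigma}$. So $t=(P_--P_+)/(P_-+P_+)$ is continuous and $|t|\le1-c$. The operators
\[
I(\phi,x)=\int_\RR\frac{\delta_2\phi(x,y)+t(kx)\min\{|\delta_2\phi(x,y)|,\eps\}}{|y|^{1+\sigma}}\,dy,\qquad k\ge1,\ 0<\eps<1,
\]
satisfy \eqref{elliptic} with fixed $\lambda,\Lambda$. Every rescaling of $I-I_{x_0}$ with $\mu=1$ has norm at most $C\eps^{1-\sigma/2}$, which is as small as we like. Let $u_k(x)=c'\eps u(kx)/k$, with $c'>0$ fixed so that $|\delta_2u_k(x,y)|\le\eps|y|$. Without the truncation at $\eps$ we would have $I(u_k,x)=0$, and the truncation affects only $|y|>1$. Thus $|I(u_k,x)|\le C\eps$ and $|u_k(x)|\le C\eps(1+|x|)$. However, $[u_k']_{C^{0,\alpha}(B_{1/2})}\ge c\eps k^\alpha\to\infty$ as $k\to\infty$.
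\end{rem}

\section{Lipschitz Exterior Data}

For $\sigma_0>1$, \cite[Theorem 1.1]{K} is contained in Theorem \ref{main}. For completeness we prove it for all orders. As in \cite{K}, we show that increments are integrable across $\partial B_1$. Working with an exponent $\gamma<1$ makes boundary regularity unnecessary.

\begin{thm}\label{lip}
Suppose $\sigma>\sigma_0>0$ and $I$ is a translation-invariant operator satisfying \eqref{elliptic}. If $u$ is a bounded viscosity solution of \eqref{BVP} with $f=0$ and $g$ Lipschitz, then
\[
\|u\|_{C^{1,\alpha_0/2}(B_{1/2})}\le C\left(\|g\|_{C^{0,1}(\RR^n\setminus B_1)}+\|u\|_{L^\infty(\RR^n)}\right).
\]
\end{thm}

\begin{proof}
By \eqref{rescale} we may assume $|u|\le1$ and $[g]_{C^{0,1}}\le1$. Let $\gamma=1-\alpha_0/2$ and $d(x)=\min\{1,\operatorname{dist}(x,\partial B_1)\}$. For $\eps>0$, put
\[
Q=\sup_{x,h\in\RR^n}|\Delta_hu(x)|\Big(\frac{d(x)}{|h|+\eps}\Big)^\gamma<\infty .
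\]
We have $|\{d<t\}\cap B_\rho(x)|\le Ct\rho^{n-1}$ for $t\le\min\{\rho,1\}$. Since $\gamma<1$, the mean of $d^{-\gamma}$ over any ball of radius $\rho$ is therefore at most $C\min\{\rho,1\}^{-\gamma}$.

Fix $x\in B_1$ and $|h|<d(x)/4$, and let $w(y)=\Delta_hu(x+d(x)y/2)$. By Theorem \ref{diff}, $M^+w\ge0\ge M^-w$ in $B_1$. Summing the bound on the means over dyadic balls gives
\[
\|w\|_{L^\infty(B_1)}+\|w\|_{L^1(\omega)}\le CQ\Big(\frac{|h|+\eps}{d(x)}\Big)^\gamma .
\]
So Theorem \ref{holder} yields
\begin{equation}\label{second}
|\delta_2u(x+h,h)|\le CQ\Big(\frac{|h|+\eps}{d(x)}\Big)^\gamma\Big(\frac{|h|}{d(x)}\Big)^{\alpha_0}.
\end{equation}
By \eqref{doubling}, the expression defining $Q$ is at most $\big(2^{\gamma-1}+C(|h|/d(x))^{\alpha_0}\big)Q$ at this pair $(x,h)$. Choose universal $\kappa<1/4$ and $\theta<1$ so that this is at most $\theta Q$ when $|h|\le\kappa d(x)$. If instead $x\notin B_1$ and $|h|\le\kappa d(x)$, the expression is at most $1$, because $g$ is Lipschitz. If $|h|>\kappa d(x)$, it is at most $2\kappa^{-\gamma}$. Hence $Q\le2\kappa^{-\gamma}$.

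Letting $\eps\to0$ in \eqref{second} gives $|\delta_2u(x,h)|\le C|h|^{1+\alpha_0/2}$ for $x\in B_{3/4}$ and $|h|<1/100$. For all other $(x,h)$ we have $|x-x_0|+|h|\ge1/100$ whenever $x_0\in B_{1/2}$, and $|\delta_2u|\le4$. The result follows from Lemma \ref{affine}(b) with $\beta=1+\alpha_0/2$.
\end{proof}

\end{document}
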